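\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}

\title{A short proof of the Saxl conjecture\\ for unipotent characters of $\GL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letellier and Nam proved that the tensor square of a staircase unipotent character of $\GL_n(\F_q)$ contains every unipotent character. We give an elementary proof which shows more: this tensor square contains the whole permutation character on complete flags. The proof consists of a dimension count for three flags and two simple properties of the Steinberg module. It has no case distinction and uses neither quiver varieties nor Kronecker coefficients. In a second, independent part we deduce from a criterion of Letellier the conjecture of Letellier and Nam which describes all the unipotent characters whose tensor square contains every unipotent character.
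\end{abstract}

\section{Introduction}

A partition $\mu$ of $n$ labels both an irreducible character $\chi^\mu$ of $S_n$ and a unipotent character $\calU^\mu$ of $G=\GL_n(\F_q)$. In our convention $\calU^{(n)}$ is trivial and $\calU^{(1^n)}$ is the Steinberg character. To three partitions of $n$ one attaches the multiplicities
$$
g_{(\lambda,\mu,\tau)}=\langle\chi^\lambda\otimes\chi^\mu\otimes\chi^\tau,1\rangle_{S_n},\qquad
U_{(\lambda,\mu,\tau)}(q)=\langle\calU^\lambda\otimes\calU^\mu\otimes\calU^\tau,1\rangle_G .
$$
Let $\xi=(d,d-1,\dots,1)$ be a staircase partition. Saxl conjectured that $g_{(\xi,\xi,\tau)}\neq0$ for all $\tau$, and Letellier and Nam \cite{LN} proved that $U_{(\xi,\xi,\tau)}(q)\neq0$ for all $\tau$.

\medskip

We know of two earlier routes to the latter result. Both rest on Letellier's non-vanishing criterion \cite{L}, which comes from the theory of quiver varieties. The original proof combines the criterion with a reflection algorithm in a Kac--Moody root system for $d\geq7$, a table of cases for $d\leq6$, and Ikenmeyer's theorem \cite{Ik} that $g_{(\xi,\xi,\tau)}\neq0$ when $\tau$ and $\xi$ are comparable in the dominance order. The second route combines the implication $g\neq0\Rightarrow U\neq0$ of \cite{L} with the recent proof of the Saxl conjecture itself by OpenAI \cite{OAI}, of which Slonim \cite{Sl} has given an exposition.

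In \S\ref{s:main} we prove the following stronger statement without using any of these results.

\begin{theorem}[Analogue of the Saxl conjecture, with multiplicities]\label{main}
Let $\xi$ be a staircase partition of $n$ and let $q$ be any prime power. Then $\calU^\xi\otimes\calU^\xi$ contains the permutation character of $G$ on complete flags. That is, for every partition $\tau$ of $n$,
$$
U_{(\xi,\xi,\tau)}(q)\geq\chi^\tau(1)>0 .
$$
\end{theorem}

Let $B$ be a Borel subgroup of $G$ and let $P$ be a parabolic subgroup with Levi quotient $L=\GL_1(\F_q)\times\cdots\times\GL_d(\F_q)$. The proof consists in writing down two maps
$$
\calU^\xi\otimes\calU^\xi\ \hookleftarrow\ \Ind_P^G(\St_L\otimes\St_L)\ \twoheadrightarrow\ \C[G/B].
$$
The inputs are classical: the Bruhat decomposition, the description of the Steinberg module by functions on flags, and Young's rule for $G$.

\medskip

The closest earlier argument is Ikenmeyer's. The idea of cutting a triangle into lines in three directions is taken from \cite{Ik}, and Lemma \ref{triangle} is a version for subspaces of his uniqueness argument for sets. The same triangle is used in \cite{LS,OAI}; in particular \cite[Lemma 4.1]{Sl} is an embedding for $S_n$ of the same kind as ours. For $S_n$ such an embedding reaches only partitions comparable with $\xi$, because the sign character has trivial square. For $G$ the sign is replaced by the Steinberg character, whose square is known to be very large \cite{HSTZ,L}, and so this one step is enough. Steinberg squares induced from a Levi subgroup are also used by Monteiro and Stasinski \cite{MS}, who obtain them from Mackey's formula inside the square of a parabolically induced character.

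\medskip

The second part of the paper, \S\ref{s:square}, proves the following statement, which was conjectured in \cite{LN}.

\begin{theorem}\label{second}
Let $\mu$ be a partition of $n$ and let $q$ be a prime power.

(1) If $\mu_1\leq\lceil n/2\rceil$, then $U_{(\mu,\mu,\tau)}(q)\neq0$ for all partitions $\tau$ of $n$.

(2) If $\mu_1>\lceil n/2\rceil$, then $U_{(\mu,\mu,(1^n))}(q)=0$.
\end{theorem}

Unlike Theorem \ref{main}, assertion (1) does rely on Letellier's criterion. Nothing from \S\ref{s:square} is needed for Theorem \ref{main}.

\section{Preliminaries}

All representations are complex, hence semisimple. For a finite set $S$ we write $\C[S]$ for the space of functions on $S$. We write $\tau'$ for the conjugate of a partition $\tau$ and $\trianglelefteq$ for the dominance order.

\subsection{Flags and unipotent characters}

Put $E=\F_q^n$, so that $G=\GL(E)$. A \emph{flag of type} $\alpha=(\alpha_1,\dots,\alpha_r)$ is a chain of subspaces $0=X_0\subset X_1\subset\cdots\subset X_r=E$ with $\dim X_i/X_{i-1}=\alpha_i$. We write $\calB(A)$ for the set of complete flags of an $\F_q$-vector space $A$.

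The unipotent characters are the irreducible constituents of $\C[\calB(E)]$. They are real-valued, so $U_{(\lambda,\mu,\tau)}(q)$ is the multiplicity of $\calU^\tau$ in $\calU^\lambda\otimes\calU^\mu$. The correspondence $s_\tau\mapsto\calU^\tau$ turns products of Schur functions into parabolic induction; see \cite[Chap.~IV]{Mac} or \cite[\S4.7]{GR}. The Schur expansions of $h_\lambda$ and $e_\lambda$ therefore read as follows.

\begin{proposition}[Young's rule]\label{young}
Let $P$ be the stabilizer of a flag of type $\alpha$, let $\St_L$ be the Steinberg character of its Levi quotient $L=\prod_i\GL_{\alpha_i}(\F_q)$, inflated to $P$, and let $\lambda$ be the partition obtained by sorting $\alpha$. Then
$$
\Ind_P^G1=\sum_\tau K_{\tau\lambda}\,\calU^\tau,\qquad
\Ind_P^G\St_L=\sum_\tau K_{\tau'\lambda}\,\calU^\tau .
$$
\end{proposition}

Here the Kostka number $K_{\tau\lambda}$ is non-zero exactly when $\lambda\trianglelefteq\tau$, and $K_{\lambda\lambda}=1$. The multiplicity of $\calU^\tau$ in $\C[\calB(E)]$ is $K_{\tau,(1^n)}=\chi^\tau(1)$.

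\subsection{The Steinberg module}

Let $A$ be an $\F_q$-vector space of dimension $a$. For $0<i<a$, the \emph{$i$-panel} of a complete flag $D$ is the set of complete flags which agree with $D$ in all dimensions other than $i$. The space
$$
\St(A)=\{f\in\C[\calB(A)]\mid\text{the sum of $f$ over each panel is }0\}
$$
affords the Steinberg character of $\GL(A)$; see \cite{So}. Two complete flags $C,C'$ are \emph{opposite} if there is a basis $b_1,\dots,b_a$ of $A$ such that
\begin{equation}\label{opp}
C_j=\langle b_1,\dots,b_j\rangle,\qquad C'_j=\langle b_a,\dots,b_{a-j+1}\rangle\qquad\text{for all }j.
\end{equation}
The first assertion below is classical. We include its proof for completeness.

\begin{lemma}\label{steinberg}
(i) For any $C\in\calB(A)$, restriction of functions to the set of flags opposite to $C$ is injective on $\St(A)$.

(ii) Pointwise multiplication $\St(A)\otimes\St(A)\to\C[\calB(A)]$ is surjective.
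\end{lemma}

\begin{proof}
Fix $C$, let $B$ be its stabilizer, and let $S_a$ permute a basis adapted to $C$. Then $\calB(A)$ is the disjoint union of the Bruhat cells $BwC$, $w\in S_a$. The flags opposite to $C$ form the cell of the longest element $w_0$.

(i) Suppose that $f\in\St(A)$ vanishes on $Bw_0C$. Let $D\in BwC$ with $w\neq w_0$, and choose a simple transposition $s_i$ with $\ell(ws_i)>\ell(w)$. All the other flags in the $i$-panel of $D$ lie in $Bws_iC$. By descending induction on $\ell(w)$, $f$ vanishes at these flags, so $f(D)=0$.

(ii) Put $f=\sum_w\sgn(w)\,\delta_{wC}$. A panel which meets the support of $f$ meets it in exactly two flags $wC$ and $ws_iC$, so $f\in\St(A)$. Let $u\in B$ be unipotent with a single Jordan block, so that $C$ is the only complete flag fixed by $u$. If $uwC=w'C$, then $w=w'$ because the cells are disjoint; thus $u$ fixes $wC$, and $w=1$. Hence the supports of $f$ and $uf$ meet only in $C$, and $f\cdot(uf)=\delta_C$. As $C$ is arbitrary, (ii) follows.
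\end{proof}

\section{The Saxl conjecture for unipotent characters}\label{s:main}

In this section $\xi=(d,d-1,\dots,1)$ and $n=d(d+1)/2$. We denote by $\calX$ the set of flags in $E$ of type $(d,\dots,2,1)$ and by $\calY$ the set of flags of type $(1,2,\dots,d)$. We first prove a lemma of linear algebra and then deduce Theorem \ref{main}.

\subsection{Three flags on a triangle}

For $Y\in\calY$, the quotient $Y^a=Y_a/Y_{a-1}$ has dimension $a$. Put
$$
\calB_Y=\prod_{a=1}^d\calB(Y^a),\qquad \St_Y=\bigotimes_{a=1}^d\St(Y^a)\subset\C[\calB_Y].
$$
Two elements of $\calB_Y$ are called opposite if they are opposite in each factor. Tensor products preserve injectivity and surjectivity, so Lemma \ref{steinberg} holds for $\St_Y\subset\C[\calB_Y]$ as well.

We say that $X\in\calX$ is \emph{compatible} with $Y$ if, for all $a$ and $j$, the image of $X_j\cap Y_a$ in $Y^a$ has dimension $\min(a,j)$. These images then form a complete flag in each $Y^a$, that is, an element $X^Y$ of $\calB_Y$. Moreover
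\begin{equation}\label{dim}
\dim(X_j\cap Y_i)=\sum_{a\leq i}\min(a,j).
\end{equation}

\begin{lemma}\label{triangle}
Let $Y\in\calY$ and let $C,C'\in\calB_Y$ be opposite. There exist $X,X'\in\calX$, compatible with $Y$, such that $X^Y=C$, $(X')^Y=C'$, and no other element of $\calY$ is compatible with both $X$ and $X'$.
\end{lemma}

For $d=2$ this says that two distinct planes in $\F_q^3$ have exactly one line in common.

\begin{proof}
In each $Y^a$ choose a basis $b_1,\dots,b_a$ as in \eqref{opp}, and lift $b_x$ to a vector $e_{x,\,a+1-x}\in Y_a$. This gives a basis $(e_{x,y})$ of $E$ indexed by the triangle $x,y\geq1$, $x+y\leq d+1$. The flag $Y$ follows the diagonals of the triangle, and we let $X$ and $X'$ follow its columns and its rows:
$$
Y_i=\langle e_{x,y}\mid x+y\leq i+1\rangle,\qquad
X_j=\langle e_{x,y}\mid x\leq j\rangle,\qquad
X'_k=\langle e_{x,y}\mid y\leq k\rangle .
$$
Then $X,X'\in\calX$ are compatible with $Y$ and induce $C,C'$.

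Suppose that they are both compatible with $Z\in\calY$. Take a point $(j,k)$ of the triangle and put $i=j+k-1$. We have $X_j\cap X'_k\subset Y_i$. We also have $(X_j\cap Y_i)+(X'_k\cap Y_i)=Y_i$, since $x+y\leq j+k$ forces $x\leq j$ or $y\leq k$. Therefore
\begin{align*}
\dim(X_j\cap X'_k)&=\dim(X_j\cap Y_i)+\dim(X'_k\cap Y_i)-\dim Y_i\\
&=\dim(X_j\cap Z_i)+\dim(X'_k\cap Z_i)-\dim Z_i&&\text{by \eqref{dim}}\\
&\leq\dim(X_j\cap X'_k\cap Z_i).
\end{align*}
Hence $X_j\cap X'_k\subset Z_i$, and in particular $e_{j,k}\in Z_{j+k-1}$. As this holds for every $(j,k)$, we get $Y_i\subset Z_i$ for all $i$, and so $Z=Y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{young}, the constituents $\calU^\tau$ of $\C[\calX]$ satisfy $\xi\trianglelefteq\tau$, and $\C[\calX]$ has a unique submodule $\calV$ affording $\calU^\xi$. The $G$-module $I=\bigoplus_{Y\in\calY}\St_Y$ is $\Ind_P^G\St_L$, where $P$ stabilizes an element of $\calY$. Its constituents satisfy $\xi\trianglelefteq\tau'$, that is, $\tau\trianglelefteq\xi$. So every $G$-map $I\to\C[\calX]$ has its image in $\calV$. We apply this to the map which sends $f\in\St_Y$ to the function
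$$
\tilde f(X)=\begin{cases}f(X^Y)&\text{if $X$ is compatible with $Y$,}\\ 0&\text{otherwise.}\end{cases}
$$
Sending $f\otimes f'$ to $\tilde f\otimes\tilde f'$ then defines a $G$-map
$$
\Phi:\ J=\bigoplus_{Y\in\calY}\St_Y\otimes\St_Y\longrightarrow\calV\otimes\calV\subset\C[\calX\times\calX].
$$

\emph{The map $\Phi$ is injective.} Let $t=(t_Y)\in J$, and regard $t_Y$ as a function on $\calB_Y\times\calB_Y$. Then
$$
\Phi(t)(X,X')=\sum_Y t_Y\big(X^Y,(X')^Y\big),
$$
where $Y$ runs over the flags compatible with both $X$ and $X'$. For the pairs $(X,X')$ given by Lemma \ref{triangle} this sum has a single term. So if $\Phi(t)=0$, then $t_Y(C,C')=0$ for every $Y$ and all opposite $C,C'\in\calB_Y$. Lemma \ref{steinberg}(i), applied to each function $t_Y(C,\cdot)\in\St_Y$, gives $t=0$.

\medskip

\emph{The module $J$ maps onto $\C[\calB(E)]$.} A complete flag of $E$ is the same thing as a flag $Y\in\calY$ together with an element of $\calB_Y$. By Lemma \ref{steinberg}(ii), pointwise multiplication is a surjective $G$-map
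$$
J\longrightarrow\bigoplus_{Y\in\calY}\C[\calB_Y]=\C[\calB(E)].
$$

By semisimplicity $\C[\calB(E)]$ embeds in $J$, hence in $\calV\otimes\calV$. Since $\calU^\tau$ occurs $\chi^\tau(1)$ times in $\C[\calB(E)]$, the theorem is proved.\qed

\begin{remark}
The same proof works for any partition $\mu$ whose columns have distinct lengths. Take for $\calX$ the flags of type $\mu$, and for $\calY$ the chains in which $\dim Y^a=a$ if $a$ is a column length of $\mu$ and $Y^a=0$ otherwise. Replace $\min(a,j)$ by $\min(\dim Y^a,j)$, and keep only the corresponding diagonals of the triangle.
\end{remark}

\section{The tensor square of other unipotent characters}\label{s:square}

We now prove Theorem \ref{second}.

\subsection{The case $\mu_1\leq\lceil n/2\rceil$}

Write $n=2m+r$ with $m,r\geq0$. Let $W=S_m\times S_r\subset S_n$, where $S_m$ permutes the ordered pairs $(1,2),\dots,(2m-1,2m)$ and $S_r$ permutes the last $r$ letters. Let $V_\lambda$ be an $S_n$-module affording $\chi^\lambda$, and let $V_\lambda^-$ be the subspace on which the $m$ transpositions $(1\,2),\dots,(2m-1\ 2m)$ all act by $-1$. This subspace is stable under $W$.

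\begin{theorem}[{\cite[Corollary 5 and Theorem 4]{L}}]\label{letellier}
If $V^-_\lambda\otimes V^-_\mu\otimes V^-_\tau$ has a non-zero $W$-fixed vector, then $U_{(\lambda,\mu,\tau)}(q)$ is a non-zero polynomial in $q$ with non-negative coefficients.
\end{theorem}

This is Letellier's criterion for $m$ copies of the triple $((1^2),(1^2),(1^2))$ and $r$ copies of $((1),(1),(1))$. Its hypothesis on dimension vectors holds, since these triples give the highest root of $D_4$ and the positive root of $A_1$. Letellier and Nam use these triples with $r\leq1$ to treat $\tau=(1^n)$, and with other values of $r$ in examples. The additional idea here is to choose $r$ according to $\tau$, as in the involution model of $S_n$ due to Inglis, Richardson and Saxl \cite{IRS}.

\begin{proof}[Proof of Theorem \ref{second}(1)]
Let $r$ be the number of columns of $\tau$ of odd length, and put $m=(n-r)/2$. By Frobenius reciprocity and Littlewood's identity \cite[Chap.~I, \S8, Ex.~6]{Mac},
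$$
\dim(V_\tau^-)^W=\langle s_\tau,\ h_m[e_2]\,h_r\rangle=\sum_\kappa\langle s_\tau,\ s_\kappa h_r\rangle,
$$
where $\kappa$ runs over the partitions of $2m$ all of whose columns have even length. Deleting the last box of each odd column of $\tau$ leaves such a $\kappa$, and $\tau/\kappa$ is a horizontal strip. Thus $(V_\tau^-)^W\neq0$ by Pieri's rule.

Next, $\dim V_\mu^-=\langle s_\mu,e_2^me_1^r\rangle=K_{\mu',(2^m,1^r)}$. This is non-zero because $\mu_1\leq\lceil n/2\rceil\leq n-m$, which gives $\mu\trianglelefteq(n-m,m)=(2^m,1^r)'$. Like every representation of $S_m\times S_r$, the module $V_\mu^-$ is self-dual, so $(V_\mu^-\otimes V_\mu^-)^W\neq0$. Theorem \ref{letellier} now applies to $(\mu,\mu,\tau)$.
\end{proof}

\subsection{The case $\mu_1>\lceil n/2\rceil$}

\begin{proof}[Proof of Theorem \ref{second}(2)]
By Proposition \ref{young}, $\calU^\mu\otimes\calU^\mu$ is contained in the permutation character on pairs $(X,X')$ of flags of type $\mu$. By Frobenius reciprocity, it suffices to show that a function $f\in\St(E)$ fixed by the stabilizer $H$ of such a pair is zero.

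As $2\mu_1\geq n+2$, the subspace $X_1\cap X'_1$ contains a plane $A$. Choose a complete flag $C$ with $C_2=A$, and let $D$ be any flag opposite to $C$, so that $E=A\oplus D_{n-2}$. Let $\GL(A)$ act on $E$ by fixing $D_{n-2}$ pointwise. This group preserves every subspace containing $A$, so it lies in $H$. It is also transitive on the $(n-1)$-panel of $D$. Hence $f$ is constant on that panel, and as its sum there is zero, $f(D)=0$. By Lemma \ref{steinberg}(i), $f=0$.
\end{proof}

\end{document}
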